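\documentclass[reqno,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
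\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Divisible cones and affine spacetimes: a short proof]{A Short Proof of the Correspondence between Affine Deformations of Divisible Cones and Affine Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ablondi proved that the maximal globally hyperbolic affine spacetimes with a compact, locally uniformly convex Cauchy surface are exactly the quotients of the maximal convex domains preserved by affine deformations of groups dividing a cone. He also proved that they carry a concave $C^1$ cosmological time. We give a short, self-contained proof of these results in every dimension. The maximal domain is defined by a growth condition, the cosmological time is a minimum of affine functions, and the classification follows from the fact that a Gauss map is a Riemannian covering. The theorems of Cheng--Yau, Trudinger--Wang and Vey, on which the original proof relies, are not needed.
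\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $d\geq 2$, $V=\R^{d+1}$ and $\SA(V)=\SL(V)\ltimes V$. This article concerns the subgroups of $\SA(V)$ whose linear part divides a convex cone, and the manifolds that they uniformise.

\subsection*{From flat spacetimes to affine spacetimes}

By a \emph{proper cone} we mean a non-empty open convex cone $\C\subset V$ whose closure contains no line. A discrete subgroup $\Gamma<\SL(V)$ \emph{divides} $\C$ if it preserves $\C$ and acts properly discontinuously and cocompactly on $\P(\C)$ \cite{Ben04}. An \emph{affine deformation} of $\Gamma$ is a subgroup $\Gamma_\tau=\{x\mapsto\gamma x+\tau_\gamma\mid\gamma\in\Gamma\}$ of $\SA(V)$. The translation parts then satisfy $\tau_{\gamma\alpha}=\tau_\gamma+\gamma\tau_\alpha$. A \emph{$\C$-convex domain} is a non-empty open convex set $K\subset V$ whose recession cone $\{v\mid K+\R_+v\subseteq K\}$ is $\overline\C$.

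When $\C$ is the future cone of Minkowski space, these groups are the holonomy groups of the flat spacetimes classified by Mess \cite{Mes07}, Barbot \cite{Bar05} and Bonsante \cite{Bon05}. Ablondi \cite{Abl25} extended the classification to all divisible cones by introducing \emph{affine spacetimes}, which are manifolds modelled on $(\SA(V),V)$ with a parallel field of proper cones. Such a spacetime is called \emph{GHCC} if it has a compact $C^2$ locally uniformly future-convex Cauchy surface, and \emph{MGHCC} if it is also maximal (see Section~\ref{sec spacetimes}). We reprove the main results of \cite{Abl25}, which are the following.

\begin{maintheorem}\label{thm domain}
Let $\Gamma<\SL(V)$ be a torsion-free discrete group dividing a proper cone $\C$, and let $\Gamma_\tau$ be an affine deformation of $\Gamma$. There is a $\Gamma_\tau$-invariant $\C$-convex domain $D_\tau$ which contains all the others. Moreover:
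\begin{enumerate}[label=(\arabic*)]
\item $\Gamma_\tau$ acts freely and properly discontinuously on $D_\tau$, and $D_\tau/\Gamma_\tau$ is diffeomorphic to $\P(\C)/\Gamma\times\R$;
\item $(D_\tau/\Gamma_\tau,\C)$ is an MGHCC affine spacetime.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm dev}
Let $M$ be an MGHCC affine spacetime, with developing map $\dev:\widetilde M\to V$ and holonomy $\rho:\pi_1M\to\SA(V)$. Let $\C$ be the image of its cone field under $\dev$. Then $\rho$ is an isomorphism onto an affine deformation $\Gamma_\tau$ of a torsion-free discrete group dividing $\C$, and $\dev$ is an isomorphism of affine spacetimes onto $(D_\tau,\C)$.
\end{maintheorem}

\begin{maintheorem}\label{thm time}
Let $\C$ be any proper cone and $K$ a $\C$-convex domain. The cosmological time $\T_K:K\to(0,+\infty)$ is concave and $C^1$. Its level sets are future-convex Cauchy surfaces which foliate $K$. It is invariant under the stabiliser of $K$ in $\SA(V)$.
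\end{maintheorem}

\begin{maincorollary}\label{cor time}
An MGHCC affine spacetime has a locally concave $C^1$ cosmological time, and is foliated by its level sets, which are future-convex Cauchy surfaces.
\end{maincorollary}

The cosmological time depends on an invariant way of measuring causal vectors. We use the characteristic function of the cone, a possibility mentioned in \cite{Abl25}. The affine sphere normalisation of \cite{Abl25} is covered by the same proof (Remark~\ref{rem CY}).

\subsection*{Earlier proofs}

The existence of $D_\tau$ and the properness of the action are due to Choi \cite{Cho25}, who works in a more general setting with Anosov-type flows. For $d=2$ they were obtained independently by Nie and Seppi \cite{NS23}, together with the topology of the quotient. For the remaining statements we know of no proof other than that of \cite{Abl25}; the sequel \cite{Abl26} quotes them from there.

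That proof starts from the affine sphere of Cheng and Yau \cite{CY77,CY86}. (For divisible cones, Fox \cite{Fox26} has a variational construction of this sphere, which uses Monge--Amp\`ere regularity theory.) It extends equivariant support functions continuously to the boundary of the dual cone, and obtains $D_\tau$ from the convex envelope of the boundary values. It then builds the cosmological time from a normal projection onto $\partial K$. For Theorem~\ref{thm dev}, it uses the completeness theorem of Trudinger and Wang \cite{TW02} to show that the Cauchy surface develops to an entire graph, and a theorem of Vey \cite{Vey70} to show that the Gauss map is onto.

\subsection*{A shorter route}

None of those steps is needed. Let $\Sigma$ be a level set of the characteristic function of the dual cone. Given a function $h$ on $\Sigma$, we attach to each point $x\in V$ the function
\[
u_x(\xi)=\pair\xi x-h(\xi),\qquad \xi\in\Sigma .
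\]
The proof consists of three observations.
\begin{itemize}
\item For \emph{any} continuous equivariant $h$, the domain $D_\tau$ is the set of $x$ for which $u_x$ grows linearly at infinity. From this definition one reads off that $D_\tau$ is the largest invariant domain and that the action is proper.
\item If $h$ is the support function of $K$, then $\T_K(x)=\min_\Sigma u_x$. A single argument shows that the level sets of this minimum are Cauchy surfaces. It provides all the Cauchy surfaces needed for the three theorems.
\item The Gauss map of a compact locally uniformly convex Cauchy surface lifts to a local isometry from a complete Riemannian manifold to $\Sigma$. So it is a diffeomorphism. This gives divisibility at once, and the surface is then recovered as the gradient image of an equivariant function.
\end{itemize}
Apart from first facts on convex sets and developing maps, the only result we quote in the proofs is the following classical one \cite[Ch.~IV, Theorem~4.6]{KN63}:
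\begin{equation}\tag{$*$}\label{eq covering}
\parbox{0.82\textwidth}{\emph{A local isometry from a complete connected Riemannian manifold to a connected Riemannian manifold of the same dimension is a covering map.}}
\end{equation}

Several ingredients are borrowed. The characteristic function and its properties are due to Koszul and Vinberg \cite{Kos61,Vin63}. Lemma~\ref{lem equivariant} is the argument of Nie and Seppi \cite[Lemma~5.1 and Proposition~5.2]{NS23}, also used in \cite{Abl25}, without its statement on boundary values. The description of cosmological levels by support functions appears in \cite{FV16,BF17,Abl25}, and we differentiate the minimum as Danskin does \cite{Dan66}. In Minkowski space it is standard to view the Gauss map as the developing map of a hyperbolic metric, see \cite{BS16}; our third observation carries this over to general cones. Lemma~\ref{lem causal}\,(a) is Geroch's splitting \cite{Ger70}, and the lifting of causal curves in Proposition~\ref{prop embedding} follows \cite{Abl25}.

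\subsection*{Organisation of the article}

Sections~\ref{sec spacetimes} and~\ref{sec gauge} contain the definitions and the background. Section~\ref{sec convex} introduces the growth condition, and Section~\ref{sec deformations} uses it to construct $D_\tau$. Theorem~\ref{thm time} is proved in Section~\ref{sec time}. Section~\ref{sec quotient} completes the proof of Theorem~\ref{thm domain}, except for the maximality of the quotient spacetime, which is proved with Theorem~\ref{thm dev} in Section~\ref{sec correspondence}.

\section{Affine spacetimes and their Cauchy surfaces}\label{sec spacetimes}

The definitions in this section are those of \cite{Abl25}. We fix dual Euclidean norms $|\cdot|$ on $V$ and $V^*$. The dual of a proper cone $\C$ is the proper cone
\[
\C^*=\{\xi\in V^*\mid \pair\xi v>0\text{ for all }v\in\overline\C\setminus\{0\}\}.
\]
A linear hyperplane is \emph{spacelike} if it meets $\overline\C$ only at $0$, that is, if it is the kernel of an element of $\C^*$.

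\begin{definition}[Affine spacetime]
An \emph{affine spacetime} is a connected $(\SA(V),V)$-manifold with a parallel field $\C$ of proper cones. A \emph{morphism} is a map which is given in charts by elements of $\SA(V)$ and carries one cone field to the other.
\end{definition}

\begin{definition}[Cauchy surface and maximality]
A \emph{causal curve} is a piecewise $C^1$ curve with velocity in $\overline\C\setminus\{0\}$. It is \emph{inextensible} if it is defined on an open interval and has no limit at either end. A \emph{Cauchy surface} is an embedded $C^1$ hypersurface with spacelike tangent hyperplanes, which every inextensible causal curve meets exactly once. A \emph{Cauchy embedding} is an injective morphism which sends every Cauchy surface to a Cauchy surface. An affine spacetime $M$ admitting a Cauchy surface is \emph{maximal} if every Cauchy embedding defined on $M$ is onto.
\end{definition}

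Under a covering, inextensible causal curves lift and project to inextensible causal curves. Hence a hypersurface is a Cauchy surface if and only if its preimage is one.

Let $f$ be a local $C^2$ parametrisation of a spacelike hypersurface, read in an affine chart. Let $\nu$ be a $C^1$ conormal field along $f$, with values in $\C^*$. Differentiating $\pair\nu{\partial_jf}=0$ shows that the second fundamental form is
\begin{equation}\label{eq II}
\mathrm{II}(\partial_i,\partial_j)\coloneqq\pair\nu{\partial_i\partial_jf}=-\pair{\partial_i\nu}{\partial_jf}.
\end{equation}

\begin{definition}[Convexity]
A spacelike hypersurface is \emph{future-convex} if it locally bounds a convex set into which $\C$ points. A spacelike $C^2$ hypersurface is \emph{locally uniformly future-convex} if $\mathrm{II}$ is positive definite. Equivalently, it is locally the graph of a function with positive definite Hessian, and $\C$ points to the convex side.
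\end{definition}

\begin{lemma}\label{lem causal}
Let $S$ be a Cauchy surface of an affine spacetime $M$.
\begin{enumerate}[label=(\alph*)]
\item The flow of a smooth vector field with values in $\overline\C\setminus\{0\}$ defines a diffeomorphism, as regular as $S$, from an open subset of $S\times\R$ onto $M$. In particular $S$ is connected. If the field is complete, the open subset is $S\times\R$.
\item An injective morphism $M\to N$ which sends $S$ to a Cauchy surface is a Cauchy embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A maximal integral curve of a nowhere vanishing field has no limit at either end. So each one crosses $S$ exactly once, and does so transversally. The flow from $S$ is therefore a bijective local diffeomorphism.

(b) View $M$ as an open subset of $N$, and let $c$ be an inextensible causal curve of $N$. Each component of $c^{-1}(M)$ parametrises an inextensible causal curve of $M$, which must meet $S$. Since $c$ meets $S$ exactly once, there is exactly one component. Hence $c$ meets every Cauchy surface of $M$ exactly once.
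\end{proof}

By (b), the notion of maximality is the same whether ``every'' or ``some'' Cauchy surface is used in the definition of a Cauchy embedding.

\section{Background on the characteristic function of a cone}\label{sec gauge}

Let $\C$ be a proper cone and $\Aut(\C)$ its stabiliser in $\SL(V)$. This group acts on $\C^*$ by $\gamma\xi=\xi\circ\gamma^{-1}$. Recall that $\C^{**}=\C$, and that each $\eta\in\partial\C^*$ vanishes on some non-zero vector of $\overline\C$. For every compact $B\subset\C^*$ there is $\delta>0$ such that
\begin{equation}\label{eq delta}
\pair\xi v\geq\delta|v|\qquad(\xi\in B,\ v\in\overline\C).
\end{equation}
We identify the differential of a function on $\C^*$ with a vector of $V$. Unless a degree is specified, \emph{homogeneous} means positively homogeneous of degree one.

\begin{definition}[Gauge]
A \emph{gauge} is an $\Aut(\C)$-invariant homogeneous $C^2$ function $\omega:\C^*\to(0,+\infty)$ with the following properties, where $\Sigma=\{\omega=1\}$:
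\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\Hess\omega$ is negative definite on $\mathrm T\Sigma$;
\item\label{G2} $\omega$ tends to $0$ at every point of $\partial\C^*$;
\item\label{G3} $\omega(\xi+t\eta)\to+\infty$ as $t\to+\infty$, for all $\xi\in\C^*$ and $\eta\in\overline{\C^*}\setminus\{0\}$.
\end{enumerate}
\end{definition}

The radial direction lies in the kernel of the Hessian of a homogeneous function. So \ref{G1} implies that $\omega$ is concave, and that $\omega(\xi+\zeta)>2$ for distinct $\xi,\zeta\in\Sigma$. By \ref{G2}, $\Sigma$ is a closed subset of $V^*$ not containing $0$. Since $\omega(\xi/|\xi|)=1/|\xi|$ on $\Sigma$, the limits of $\xi/|\xi|$ as $\xi\to\infty$ in $\Sigma$ are exactly the unit vectors of $\partial\C^*$.

\begin{lemma}[Koszul, Vinberg]\label{lem Vinberg}
Let $\phi(\xi)=\int_\C e^{-\pair\xi v}\dif v$ for $\xi\in\C^*$. Then $\omega=\phi^{-1/(d+1)}$ is a smooth gauge, and $\Sigma$ is $\Aut(\C)$-equivariantly diffeomorphic to $\P(\C)$.
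\end{lemma}

\begin{proof}
By \eqref{eq delta}, the integral converges and can be differentiated under the integral sign. This shows that $\Hess\phi$ is positive definite and that $-\dif\phi$ takes values in $\C$. Changes of variables show that $\phi$ is invariant and homogeneous of degree $-(d+1)$.

On $\mathrm T\Sigma$ we have $\Hess\phi=-(d+1)\Hess\omega$, which gives \ref{G1}. Let $\eta\in\partial\C^*$ vanish on $v\in\overline\C\setminus\{0\}$. For a ball $U\subset\C$, the form $\eta$ is bounded on the tube $U+\R_+v\subset\C$, which has infinite volume. So \ref{G2} follows from Fatou's lemma. A non-zero $\eta\in\overline{\C^*}$ is positive on $\C$, so \ref{G3} follows by dominated convergence.

For $v\in\C$, the function $\phi+\pair\cdot v$ is strictly convex and tends to $+\infty$ at $\partial\C^*$ and at infinity. It thus has exactly one critical point. Hence the local diffeomorphism $-\dif\phi:\C^*\to\C$ is bijective. It is equivariant and maps rays to rays, so it induces the required diffeomorphism.
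\end{proof}

We use this gauge throughout. However, Sections~\ref{sec convex} and~\ref{sec time} are valid for every gauge.

\section{\texorpdfstring{$\C$}{C}-convex domains and growth at infinity}\label{sec convex}

\subsection{The growth domain of a function}

Let $h:\C^*\to\R$ be continuous and homogeneous. For $x\in V$ we write $u_x=\pair\cdot x-h$, so that $u_{x+v}=u_x+\pair\cdot v$.

\begin{definition}[Growth domain]
The \emph{growth domain} $D(h)$ is the set of $x\in V$ for which there are $\varepsilon>0$ and $b\in\R$ such that
\begin{equation}\label{eq growth}
u_x(\xi)\geq\varepsilon|\xi|-b\qquad\text{for all }\xi\in\Sigma .
\end{equation}
\end{definition}

\begin{lemma}\label{lem growth}
\begin{enumerate}[label=(\alph*)]
\item $D(h)$ is open and convex, and $D(h)+\overline\C\subseteq D(h)$. The constants in \eqref{eq growth} can be chosen uniformly on compact subsets of $D(h)$.
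\item If $h-h'$ is bounded on $\Sigma$, then $D(h)=D(h')$.
\item If $x\notin D(h)$, there is $v\in\overline\C\setminus\{0\}$ such that the line $x+\R v$ misses $D(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u_x$ is affine in $x$. Adding $v$ to $x$ changes $u_x(\xi)$ by at most $|v||\xi|$, and does not decrease it if $v\in\overline\C$. This gives (a), and (b) is clear.

For (c), choose $\xi_k\in\Sigma$ with $u_x(\xi_k)<|\xi_k|/k-k$. As $u_x$ is bounded on bounded subsets of $\Sigma$, we have $\xi_k\to\infty$. Along a subsequence, $\xi_k/|\xi_k|\to\eta\in\partial\C^*$. Take $v\in\overline\C\setminus\{0\}$ with $\pair\eta v=0$. Then $\limsup u_{x+sv}(\xi_k)/|\xi_k|\leq0$ for every $s\in\R$, so $x+sv\notin D(h)$.
\end{proof}

\subsection{Support functions}

The \emph{support function} of a $\C$-convex domain $K$ is $h_K(\xi)=\inf_{y\in K}\pair\xi y$, for $\xi\in\C^*$.

\begin{lemma}\label{lem support}
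The support functions of $\C$-convex domains are exactly the concave homogeneous functions $\C^*\to\R$. If $h=h_K$, then
\[
K=\{x\in V\mid \inf\nolimits_\Sigma u_x>0\}\subseteq D(h).
\]
\end{lemma}

\begin{proof}
The function $h_K$ is concave and homogeneous. It is finite: if $\pair\xi{y_k}\to-\infty$ with $y_k\in K$, then a limit $v$ of $y_k/|y_k|$ is a unit recession vector with $\pair\xi v\leq0$, so $\xi\notin\C^*$.

Conversely, let $h$ be concave and homogeneous. The set $P=\{x\mid u_x\geq0\}$ is convex and stable under addition of $\overline\C$. If $x$ is a supergradient of $h$ at $\xi\in\C^*$, then $u_x$ has a minimum at $\xi$, and this minimum is $0$ by homogeneity. So $P$ is non-empty and $\inf_P\xi=h(\xi)$. Since every $\xi\in\C^*$ is bounded below on $P$, all recession vectors of $P$ lie in $\overline\C$. Thus the interior of $P$ is a $\C$-convex domain with support function $h$.

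Now let $h=h_K$, so that $u_x(\xi)=\sup_{y\in K}\pair\xi{x-y}$. If $K$ contains the ball of radius $\varepsilon$ about $x$, then $u_x(\xi)\geq\varepsilon|\xi|$. Hence $x\in D(h)$ and $\inf_\Sigma u_x>0$. If $x\notin K$, there is $\eta\neq0$ with $\pair\eta{x-y}\leq0$ for all $y\in K$. As $\eta$ is bounded below on $K$, it lies in $\overline{\C^*}$. For $\xi\in\C^*$ and $t>0$ we have $u_x(\xi+t\eta)\leq u_x(\xi)$. So \ref{G3} gives $\inf_\Sigma u_x=\inf_{\C^*}(u_x/\omega)\leq0$.
\end{proof}

\section{The maximal domain of an affine deformation}\label{sec deformations}

Let $\Gamma$ and $\Gamma_\tau$ be as in Theorem~\ref{thm domain}. By Lemma~\ref{lem Vinberg}, $\Gamma$ acts properly discontinuously and cocompactly on $\Sigma$.

\begin{definition}[Equivariant and strongly concave functions]
A continuous homogeneous function $h$ on $\C^*$ is \emph{equivariant} if $h(\gamma\xi)=h(\xi)+\pair{\gamma\xi}{\tau_\gamma}$ for all $\gamma\in\Gamma$ and $\xi\in\C^*$. Equivalently,
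\begin{equation}\label{eq equivariance}
u_{\gamma x+\tau_\gamma}(\gamma\xi)=u_x(\xi)\qquad\text{for all }x,\gamma,\xi .
\end{equation}
It is \emph{strongly concave} if it is $C^2$ and $\Hess h$ is negative definite on $\mathrm T\Sigma$. It is then concave.
\end{definition}

The support function of a $\Gamma_\tau$-invariant $\C$-convex domain is equivariant. If $h$ is equivariant and $C^2$, then $h\circ\gamma-h$ is linear, so $\Hess h$ is $\Gamma$-invariant. As $\Sigma/\Gamma$ is compact, $\Hess h$ is then bounded on $\mathrm T\Sigma$ with respect to the invariant Riemannian metric $-\Hess\omega$.

\begin{lemma}\label{lem equivariant}
The difference of two equivariant functions is bounded on $\Sigma$. There are smooth equivariant functions $h_+$ and $h_-$ such that $h_+$ and $-h_-$ are strongly concave.
\end{lemma}

\begin{proof}
The difference is continuous and $\Gamma$-invariant, hence bounded on $\Sigma$.

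Choose a smooth compactly supported function $\chi$ on $\Sigma$ with $\sum_{\alpha\in\Gamma}\chi(\alpha^{-1}\xi)=1$. Let $h_0$ be the homogeneous function given on $\Sigma$ by $h_0(\xi)=\sum_\alpha\chi(\alpha^{-1}\xi)\pair\xi{\tau_\alpha}$. It is equivariant, because
\[
h_0(\gamma\xi)=\sum_\alpha\chi(\alpha^{-1}\xi)\pair{\gamma\xi}{\tau_{\gamma\alpha}}=\pair{\gamma\xi}{\tau_\gamma}+h_0(\xi).
\]
Take $h_\pm=h_0\pm t\omega$ with $t$ large.
\end{proof}

By Lemmas~\ref{lem growth}\,(b) and~\ref{lem equivariant}, all equivariant functions have the same growth domain. \emph{We define $D_\tau$ to be this common growth domain.}

\begin{proposition}\label{prop maximal domain}
The set $D_\tau$ is a $\Gamma_\tau$-invariant $\C$-convex domain which contains all the others. The action of $\Gamma_\tau$ on it is free and properly discontinuous.
\end{proposition}

\begin{proof}
For fixed $\gamma$, the ratio $|\gamma\xi|/|\xi|$ is bounded, so $D_\tau$ is invariant by \eqref{eq equivariance}. By Lemma~\ref{lem support}, $D_\tau$ contains every $\C$-convex domain whose support function is equivariant. It thus contains all invariant ones. It also contains the one with support function $h_+$, so it is not empty.

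By Lemma~\ref{lem growth}\,(a), $D_\tau$ is open and convex, and its recession cone contains $\overline\C$. The convex homogeneous function $h_-$ lies above a linear function $\pair\cdot y$, namely any of its tangents. For $x\in D_\tau$, applying \eqref{eq growth} to $h_-$ gives $\pair\xi{x-y}\geq\varepsilon|\xi|-b$ on $\Sigma$. Divide by $|\xi|$ and let $\xi\to\infty$. We get $\pair\eta{x-y}>0$ for every non-zero $\eta\in\partial\C^*$. Since $\overline{\C^*}$ is the convex hull of its boundary, $x\in y+\C$. So $D_\tau\subseteq y+\C$, and the recession cone of $D_\tau$ is exactly $\overline\C$.

Let $A\subset D_\tau$ be compact. Fix $\xi\in\Sigma$ and an equivariant function. If $x$ and $\gamma x+\tau_\gamma$ both lie in $A$, then \eqref{eq growth} and \eqref{eq equivariance} give
\[
\varepsilon|\gamma\xi|-b\leq u_{\gamma x+\tau_\gamma}(\gamma\xi)=u_x(\xi)\leq\max_{z\in A}u_z(\xi),
\]
where $\varepsilon$ and $b$ do not depend on $x$ or $\gamma$. This confines $\gamma\xi$ to a compact subset of $\Sigma$, and so leaves finitely many $\gamma$. The action is therefore properly discontinuous. It is free because $\Gamma$ is torsion-free.
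\end{proof}

\section{The cosmological time as a minimum}\label{sec time}

In this section $\C$ is any proper cone, and $K$ is a $\C$-convex domain with support function $h$. For $x\in V$ we set
\[
\T_K(x)=\inf_{\xi\in\Sigma}u_x(\xi)=\inf_{\xi\in\Sigma}\bigl(\pair\xi x-h(\xi)\bigr).
\]
This is an infimum of affine functions of $x$, so it is concave. On $D(h)$ the infimum is attained, by \eqref{eq growth}, so $\T_K$ is finite and continuous there. By Lemma~\ref{lem support}, $K=\{\T_K>0\}$.

\subsection{Regularity and level sets}

\begin{proposition}\label{prop C1}
For $x\in K$, the function $u_x$ has a unique minimum point $\nu(x)$ on $\Sigma$. The function $\T_K$ is $C^1$ on $K$, and $\dif\T_K=\nu$.
\end{proposition}

\begin{proof}
The function $u_x$ is convex and homogeneous, and $u_x\geq\T_K(x)\,\omega$ on $\C^*$. Two distinct minimum points $\xi,\zeta$ would give the contradiction
\[
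u_x(\xi+\zeta)\leq2\T_K(x)<\T_K(x)\,\omega(\xi+\zeta).
\]
By Lemma~\ref{lem growth}\,(a), $\nu$ is locally bounded. If $x_k\to x$, every limit point of $\nu(x_k)$ minimises $u_x$. Hence $\nu$ is continuous. Finally, by the definition of $\nu$,
\[
\pair{\nu(y)}{y-x}\leq\T_K(y)-\T_K(x)\leq\pair{\nu(x)}{y-x}\qquad(x,y\in K),
\]
so $\T_K$ is differentiable at $x$, with differential $\nu(x)$.
\end{proof}

\begin{proposition}\label{prop Cauchy}
For $t>0$, the level set $\{\T_K=t\}$ is a future-convex Cauchy surface of both $K$ and $D(h)$.
\end{proposition}

\begin{proof}
Since $\dif\T_K$ takes values in $\C^*$ on $K$, the level set is a spacelike $C^1$ hypersurface. It bounds the convex set $\{\T_K>t\}$, into which $\C$ points.

Let $U$ be $K$ or $D(h)$, and let $c$ be an inextensible causal curve of $U$. Once $c$ is in $K$ it stays there, and $\T_K\circ c$ is then strictly increasing. So $c$ meets the level set at most once. It remains to show that $\T_K\circ c$ takes values on both sides of $t$. Fix $\ell\in\Sigma$. For $s<s'$ we have $c(s')-c(s)\in\overline\C$. By \eqref{eq delta}, at each end, either $c$ converges in $V$ or the increasing function $\pair\ell c$ is unbounded.

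\emph{Past end.} If $\pair\ell c\to-\infty$, then $\T_K(c(s))\leq u_{c(s)}(\ell)\to-\infty$. Otherwise $c$ converges to a point $x\notin U$. Then $\T_K(x)\leq0$, so $u_x(\xi)<t$ for some $\xi\in\Sigma$. Near this end we get $\T_K(c(s))\leq u_{c(s)}(\xi)<t$.

\emph{Future end.} Fix a point $x=c(s_0)$. A limit of $c$ would lie in $x+\overline\C\subseteq U$, so there is none, and $|c(s)-x|\to\infty$. The set $B=\{\xi\in\Sigma\mid u_x(\xi)\leq t\}$ is compact by \eqref{eq growth}. For $s>s_0$, consider $u_{c(s)}=u_x+\pair\cdot{c(s)-x}$. It exceeds $t$ on $\Sigma\setminus B$, and it tends uniformly to $+\infty$ on $B$ by \eqref{eq delta}. So $\T_K(c(s))>t$ near this end.
\end{proof}

\subsection{Lengths of causal curves}

The gauge gives each $v\in\overline\C$ the norm $F(v)=\inf_{\xi\in\Sigma}\pair\xi v$, and each causal curve $c$ the length $\int F(c')$. The next statement says that $\T_K$ is the cosmological time of $K$ in the usual sense \cite{AGH98}.

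\begin{proposition}\label{prop length}
For $x\in K$, $\T_K(x)$ is the supremum of the lengths of the causal curves in $K$ ending at $x$.
\end{proposition}

\begin{proof}
Along such a curve, $\T_K>0$ and $(\T_K\circ c)'=\pair{\nu(c)}{c'}\geq F(c')$. So its length is at most $t\coloneqq\T_K(x)$.

Conversely, let $N=\dif\omega(\nu(x))$. Since $\omega$ is concave and homogeneous, $\pair\cdot N\geq\omega$, with equality at $\nu(x)$. Thus $N\in\overline\C$ and $F(N)=1$. The convex function $u_x$ lies above the differentiable function $t\omega$ and touches it at $\nu(x)$. It therefore lies above the tangent $t\pair\cdot N$. Hence $u_{x-sN}\geq(t-s)\omega$ for $0\leq s<t$. So the segment $(x-tN,x]$, which has length $t$, lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm time}]
The function $\T_K$ is a concave $C^1$ submersion on $K$, so its level sets foliate $K$. They are future-convex Cauchy surfaces by Proposition~\ref{prop Cauchy}. If an element of $\SA(V)$ preserves $K$, its linear part preserves the recession cone of $K$, hence $\Sigma$ and $F$. It then preserves $\T_K$, by Proposition~\ref{prop length}.
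\end{proof}

\begin{remark}[The affine sphere normalisation]\label{rem CY}
Up to signs and homogeneous extension, the support function of the Cheng--Yau affine sphere is a gauge. Indeed it is invariant, it has definite Hessian, it vanishes on the boundary, and it has no supergradient at a non-zero boundary point $\eta$ \cite{CY77,CY86}. The last property means that $\omega(\eta+s\xi)/s\to+\infty$ as $s\to0^+$ \cite[Theorem~23.3]{Roc70}, which is \ref{G3} with $t=1/s$. For this gauge, our $\T_K$ is the function constructed in \cite{Abl25}: in both cases $\{\T_K>t\}$ is the domain with support function $h+t\omega$. So this section also proves Theorem~\ref{thm time} in that normalisation, and the Cheng--Yau theorem serves only to define it.
\end{remark}

\section{The quotient spacetime}\label{sec quotient}

We return to the setting of Section~\ref{sec deformations}.

\begin{proposition}\label{prop gradient}
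Let $h$ be equivariant and strongly concave. Then $\dif h:\Sigma\to V$ is an equivariant $C^1$ embedding. Its image $S_h$ is a Cauchy surface of $D_\tau$, whose tangent hyperplane at $\dif h(\xi)$ is $\ker\xi$. If $h$ is smooth, then the embedding is smooth and $S_h$ is locally uniformly future-convex.
\end{proposition}

\begin{proof}
Differentiating the equivariance relation gives $\dif h(\gamma\xi)=\gamma\,\dif h(\xi)+\tau_\gamma$. The differential of $\dif h$ is $\Hess h$, so $\dif h$ is an immersion of $\Sigma$.

Since $\Sigma/\Gamma$ is compact, $h-t\omega$ is concave for some $t>0$. By Lemma~\ref{lem support}, it is the support function of a $\C$-convex domain $K$. Its growth domain is $D_\tau$, and $\T_K(x)=t+\inf_\Sigma u_x$, where $u_x=\pair\cdot x-h$. The function $u_x$ is convex, $C^1$ and homogeneous. So for $\xi\in\Sigma$,
\[
x=\dif h(\xi)\iff \bigl(u_x\geq0\text{ and }u_x(\xi)=0\bigr)\iff\bigl(\T_K(x)=t\text{ and }\nu(x)=\xi\bigr).
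\]
Thus $\dif h$ is a bijection from $\Sigma$ onto $\{\T_K=t\}$, with continuous inverse $\nu=\dif\T_K$. This level set is a Cauchy surface of $D_\tau$ by Proposition~\ref{prop Cauchy}. If $h$ is smooth, \eqref{eq II} applied to $f=\dif h$ gives $\mathrm{II}=-\Hess h$, which is positive definite.
\end{proof}

\begin{theorem}\label{thm quotient}
The affine spacetime $D_\tau/\Gamma_\tau$ is GHCC, and it is diffeomorphic to $\P(\C)/\Gamma\times\R$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop gradient}, $S=S_{h_+}/\Gamma_\tau$ is a smooth locally uniformly future-convex Cauchy surface of $D_\tau/\Gamma_\tau$. It is diffeomorphic to $\Sigma/\Gamma$, hence to the compact manifold $\P(\C)/\Gamma$. A partition of unity gives a smooth vector field on $D_\tau/\Gamma_\tau$ with values in the cone field. After rescaling it is complete, and Lemma~\ref{lem causal}\,(a) gives a diffeomorphism with $S\times\R$.
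\end{proof}

\section{From affine spacetimes back to affine deformations}\label{sec correspondence}

Let $M$ be a GHCC affine spacetime, with a compact $C^2$ locally uniformly future-convex Cauchy surface $S$. Let $(\dev,\rho)$ be a developing pair. The cone field is parallel, so it develops to a single proper cone $\C$, and the linear part $\rho_{\mathrm{lin}}$ of $\rho$ takes values in $\Aut(\C)$.

The preimage $\widetilde S$ of $S$ is a Cauchy surface of $\widetilde M$. Each $v\in\overline\C\setminus\{0\}$ pulls back by $\dev$ to a vector field on $\widetilde M$, whose maximal integral curves we call \emph{$v$-lines}. By Lemma~\ref{lem causal}\,(a), each $v$-line meets $\widetilde S$ exactly once, and $\widetilde S$ is connected. The map $\dev$ sends each $v$-line injectively into an affine line directed by $v$.

\subsection{The Gauss map}

The \emph{Gauss map} $\G:\widetilde S\to\Sigma$ sends $p$ to the element of $\Sigma$ which vanishes on $\dif\,\dev(\mathrm T_p\widetilde S)$. It is $C^1$ and $\rho_{\mathrm{lin}}$-equivariant.

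\begin{proposition}\label{prop Gauss}
The map $\G$ is a $C^1$ diffeomorphism. The holonomy $\rho$ is an isomorphism onto an affine deformation $\Gamma_\tau$ of a torsion-free discrete group $\Gamma$ dividing $\C$. There is a strongly concave equivariant function $h$ such that $\dev=\dif h\circ\G$ on $\widetilde S$.
\end{proposition}

\begin{proof}
Since $\mathrm{II}$ is non-degenerate, \eqref{eq II} shows that $\G$ is a local $C^1$ diffeomorphism. Use it to pull back to $\widetilde S$ the smooth structure of $\Sigma$ and the Riemannian metric $-\Hess\omega$. Both are $\pi_1M$-invariant, so they descend to the compact manifold $S$. The pulled-back metric is therefore complete, and $\G$ is a covering by \eqref{eq covering}. As $\Sigma\simeq\P(\C)$ is simply connected, $\G$ is a diffeomorphism.

The group $\pi_1M$ acts freely, properly discontinuously and cocompactly on $\widetilde S$. So it acts in the same way, through $\rho_{\mathrm{lin}}$, on $\Sigma$ and on $\P(\C)$. Hence $\rho_{\mathrm{lin}}$ is injective, and its image $\Gamma$ is discrete and divides $\C$. A finite subgroup of $\Gamma$ fixes the sum of any of its orbits in $\C$, so it is trivial. Thus $\Gamma$ is torsion-free, and $\rho$ is an isomorphism onto an affine deformation $\Gamma_\tau$.

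Extend $f=\dev\circ\G^{-1}:\Sigma\to V$ to $\C^*$ by making it constant on rays, and set $h(\xi)=\pair\xi{f(\xi)}$. This function is homogeneous. It is equivariant because $f(\gamma\xi)=\gamma f(\xi)+\tau_\gamma$. The form $\xi$ vanishes on the image of $\dif f$ at $\xi$, so $\dif h=f$. Therefore $h$ is $C^2$, and \eqref{eq II} gives $\G^*\Hess h=-\mathrm{II}$. So $h$ is strongly concave.
\end{proof}

\subsection{The developing map}

\begin{proposition}\label{prop embedding}
The map $\dev$ is injective, with image in $D(h)=D_\tau$. It induces a Cauchy embedding $M\to D_\tau/\Gamma_\tau$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop gradient} and~\ref{prop Gauss}, $\dev$ maps $\widetilde S$ bijectively onto the Cauchy surface $S_h$ of $D_\tau$.

Suppose that $\dev(p)\notin D_\tau$. Lemma~\ref{lem growth}\,(c) gives $v\in\overline\C\setminus\{0\}$ such that $\dev(p)+\R v$ misses $D_\tau$. But the $v$-line through $p$ meets $\widetilde S$, so $\dev(p)+\R v$ meets $S_h\subset D_\tau$. This is a contradiction.

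Suppose that $\dev(p)=\dev(p')=x$, and fix $v\in\C$. Let $q,q'$ be the points of $\widetilde S$ on the $v$-lines through $p,p'$. The interval $(x+\R v)\cap D_\tau$ is an inextensible causal curve of $D_\tau$, so it meets $S_h$ only once. Hence $\dev(q)=\dev(q')$, and $q=q'$. So $p$ and $p'$ lie on the same $v$-line, and $p=p'$.

Since $\dev$ is injective and $\rho$ is an isomorphism onto $\Gamma_\tau$, the induced morphism $M\to D_\tau/\Gamma_\tau$ is injective. It sends $S$ to the Cauchy surface $S_h/\Gamma_\tau$, so it is a Cauchy embedding by Lemma~\ref{lem causal}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm dev}]
The assertion on $\rho$ is part of Proposition~\ref{prop Gauss}. If $M$ is maximal, the Cauchy embedding of Proposition~\ref{prop embedding} is onto. The image of $\dev$ is $\Gamma_\tau$-invariant, so it is all of $D_\tau$.
\end{proof}

\subsection{Maximality of the quotient}

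\begin{proof}[Proof of Theorem~\ref{thm domain}]
By Proposition~\ref{prop maximal domain} and Theorem~\ref{thm quotient}, it remains to show that every Cauchy embedding $i:D_\tau/\Gamma_\tau\to M$ is onto. The Cauchy surface $S=i(S_{h_+}/\Gamma_\tau)$ makes $M$ a GHCC spacetime. Lift $i$ to $\tilde\imath:D_\tau\to\widetilde M$. As $D_\tau$ is connected, we can choose the developing map of $M$ so that $\dev\circ\tilde\imath$ is the inclusion of $D_\tau$ in $V$. The cone field of $M$ then develops to $\C$.

Let $h$ be the function given by Proposition~\ref{prop Gauss} for $M$ and $S$. For $\xi\in\Sigma$, the point $\tilde\imath(\dif h_+(\xi))$ lies in $\widetilde S$, and its image under $\G$ is $\xi$. Applying $\dev$ gives $\dif h_+(\xi)=\dif h(\xi)$. Both functions are homogeneous, so $h=h_+$. By Proposition~\ref{prop embedding}, $\dev$ is an injection of $\widetilde M$ into $D(h_+)=D_\tau$. Since $\dev\circ\tilde\imath$ is already onto $D_\tau$, the map $\tilde\imath$ is onto, and so is $i$.
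\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor time}]
By Theorem~\ref{thm dev}, the spacetime is isomorphic to some $D_\tau/\Gamma_\tau$. By Theorem~\ref{thm time}, the cosmological time of $D_\tau$ is $\Gamma_\tau$-invariant. It descends to the quotient with all its properties.
\end{proof}

\end{document}
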